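# Ball capacity estimates and the Poincaré inequality: the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eriksson-Bique asked whether volume doubling, a capacity upper bound, and a lower bound on the capacity between balls imply a Poincaré inequality. We show that the answer is no for every $p>1$. For graphs with volume growth $r^\alpha$ and capacity growth $r^{\alpha-\beta}$, Murugan and Shimizu proved the implication when $\alpha-\beta<1$. We construct counterexamples for all remaining admissible exponents, including $\alpha-\beta=1$. They also show that Barlow's dumbbell condition does not imply the elliptic Harnack inequality, even for a bounded-degree graph of cubic growth. The examples are spanning subgraphs of Murugan's Laakso-type graphs.

## 1. Introduction

Fix $p\in(1,\infty)$. Let $G$ be an infinite connected graph of bounded degree, with graph distance $d$ and closed balls $B(x,r)$. For an edge $e=\{x,y\}$ put $|\nabla f(e)|=|f(x)-f(y)|$, and define

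$$\mathcal E(f;U)=\sum_{e\subset U}|\nabla f(e)|^p,\qquad \operatorname{Cap}(S,S';U)=\inf\{\mathcal E(f;U): f|_S=1,\ f|_{S'}=0\}.$$

We omit $U$ when it is the whole graph. Consider the following conditions, required for all vertices and all $r\ge1$.

- $(V_\alpha)$: $|B(x,r)|\asymp r^\alpha$.
- $(\mathrm{cap}_\beta)$: $\operatorname{Cap}(B(x,r),B(x,2r)^c)\le Cr^{\alpha-\beta}$.
- $(\mathrm{BC}_\beta)$: for every $A\ge1$ there are $c_A,\Lambda_A>0$ such that $d(x,y)\le Ar$ implies
$$\operatorname{Cap}(B(x,r),B(y,r);B(x,\Lambda_Ar))\ge c_Ar^{\alpha-\beta}.$$
- $(\mathrm{PI}_\beta)$: there are $C,\Lambda$ such that for every $f$, with $f_B$ denoting its mean on $B$,
$$\sum_{B(x,r)}|f-f_{B(x,r)}|^p\le Cr^\beta\mathcal E(f;B(x,\Lambda r)).$$

The first three conditions force $p\le\beta\le\alpha+p-1$. To see this, test $(\mathrm{BC}_\beta)$ with a Lipschitz function, and bound the capacity in $(\mathrm{cap}_\beta)$ below using a single geodesic.

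The *elliptic Harnack inequality* (EHI) says that $\max_{B(x,r)}F\le C\min_{B(x,r)}F$ whenever $F\ge0$ is $p$-harmonic on $B(x,2r)$.

### Previous results

Eriksson-Bique [EB] proved the resistance conjecture: doubling, a capacity upper bound and a Poincaré inequality characterize sub-Gaussian heat kernel estimates. The Poincaré inequality can still be very hard to verify. He therefore asked [EB, §1.1], for all $p>1$, whether it follows from doubling, the capacity upper bound, and the lower bound on capacities between balls.

A closely related problem is older. Barlow [Ba05] showed that EHI implies a *dumbbell condition*, which compares effective conductances between pairs of balls, and asked about the converse. Barlow and Murugan return to this question in [BM, Problem 7.7].

The known results point in the positive direction. In the conformally invariant setting, the implication follows from work of Bonk and Kleiner [BK, Proposition 3.1] and Heinonen and Koskela [HK]. The best general result we know is the following.

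**Theorem A** (Murugan–Shimizu [MS, Theorem 4.2]). *If $\alpha\ge 1$ and $1-p\le\alpha-\beta<1$, then $(V_\alpha)$ and $(\mathrm{BC}_\beta)$ imply $(\mathrm{PI}_\beta)$.*

In [MS] the hypothesis is phrased using $p$-modulus, which is comparable to capacity on bounded-degree graphs. Murugan [Mu26] recently removed the restriction $\alpha-\beta<1$ for generalized Sierpiński carpets, using their symmetries.

### New results

We show that in general the restriction is exactly right.

**Theorem 1.** *Let $1<p\le\beta\le\alpha-1$ and $\gamma=\alpha-\beta+p-1$. There is an infinite connected graph $G$ of bounded degree with the following properties.*

*(a) $(V_\alpha)$ holds.*

*(b) $\operatorname{Cap}(B(x,r),B(x,r+\rho)^c)\le Cr^\alpha\rho^{-\beta}$ for $1\le\rho\le r$.*

*(c) Let $A,r\ge1$, and let $P$ be a path of length at most $Ar$ from $x$ to $y$. The $r$-neighbourhood of $P$ contains at least $c_Ar^\gamma$ vertex-disjoint paths from $B(x,r)$ to $B(y,r)$, each with at most $C_Ar$ vertices.*

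*(d) $(\mathrm{PI}_{\alpha-1})$ fails, and hence so does $(\mathrm{PI}_\beta)$.*

*(e) EHI fails.*

Property (b) gives $(\mathrm{cap}_\beta)$. Property (c) gives $(\mathrm{BC}_\beta)$, since by Hölder's inequality each path contributes energy at least $(C_Ar)^{1-p}$. As in [EB] and [MS], no rate is imposed on $c_A$.

**Corollary 2.**

1. *Let $1<p\le\beta\le\alpha+p-1$. Conditions $(V_\alpha)$, $(\mathrm{cap}_\beta)$ and $(\mathrm{BC}_\beta)$ imply $(\mathrm{PI}_\beta)$ on all bounded-degree graphs if and only if $\alpha-\beta<1$.*
2. *The question of [EB] has a negative answer for every $p>1$, even for geodesic spaces with $\beta=p$.*
3. *Let $p=2$. There is a bounded-degree graph satisfying $(V_3)$ but not EHI, such that for each fixed $\eta\in(0,1/6)$,*
$$\operatorname{Cap}(B(x,\eta R),B(y,\eta R);B(z,R))\asymp R$$
*whenever $R\ge1$, $x,y\in B(z,R/2)$ and $d(x,y)\ge R/3$. Thus doubling and the dumbbell condition do not imply EHI.*

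### Method

Following Laakso [La] and Barlow [Ba04], Murugan [Mu24] prescribes volume growth and escape time separately by gluing copies of a tree along a hierarchy of "wormholes". Cutoff functions lifted from the tree bound capacities above. Pencils of parallel curves in different copies give lower bounds.

We delete wormholes in a way that preserves both capacity estimates, while building a function $f$ of very small energy. At every scale, each path on which $f$ is nonconstant is assigned its own thin pencil, and $f$ is made constant along that pencil. The correction is spread over $J$ scales, which gains a factor $J^{1-p}$. This is the classical logarithmic cutoff that makes lines polar in $\mathbb R^3$, and it is what allows us to reach $\alpha-\beta=1$. The use of a very small set of copies to carry many curves is in the spirit of Schioppa [Sc].

The proof of Theorem 1 is self-contained.

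## 2. The Laakso-type graph

We use a word model of the graph of [Mu24], with identifications replaced by edges. Put $\tau=\beta-p+1$, so that $\tau,\gamma\ge1$ and $\tau+\gamma=\alpha$. For $i\ge0$ let

$$b_i=2^{\lfloor\tau(i+1)\rfloor-\lfloor\tau i\rfloor},\qquad g_i=2^{\lfloor\gamma(i+1)\rfloor-\lfloor\gamma i\rfloor},\qquad a=\max_i b_ig_i.$$

Then $b_i,g_i\ge2$, and

$$\Gamma_n:=\prod_{i<n}g_i\asymp2^{\gamma n},\qquad \prod_{i<n}b_ig_i\asymp2^{\alpha n}.$$

**Cells.** A *letter* at position $i$ is a pair of integers $(s_i,u_i)$ with $0\le s_i<b_i$ and $0\le u_i<g_i$. A *$k$-cell* is a sequence $w=((s_i,u_i))_{i\ge k}$ in which all but finitely many letters are $(0,0)$. The $s$-digits specify a place in the tree, and the $u$-digits specify a copy of the tree.

A position $j$ is *open* in the $k$-cell $w$ if $j=k$, or if $j>k$ and

$$(s_k,\dots,s_{j-1})=(0,\dots,0,1).$$

Let $X_k$ be the graph on the $k$-cells in which two cells are adjacent if they differ at exactly one position and that position is open. We call it the *position of the edge*. A cell has at most two open positions, so degrees are at most $\Delta=2a$.

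Deleting the lowest letter of a cell gives its *parent*. An edge of $X_k$ at a position $j>k$ has a parent edge in $X_{k+1}$. Conversely, an edge of $X_{k+1}$ at position $j$ has exactly one *lift* for each value of $u_k$. Its digit $s_k$ is forced: it is $1$ if $j=k+1$, and $0$ otherwise.

We write $w^{(n)}$ and $e^{(n)}$ for ancestors at level $n$. We also identify an $n$-cell with the set of its $\asymp2^{\alpha n}$ descendants in $X_0$. Let $Q_n$ be the $n$-cell whose letters are all $(0,0)$, and let $o=Q_0$.

**Height.** For a $k$-cell $w$, let $\operatorname{ht}(w)$ be the least $M\ge k$ with $w\subset Q_M$. The ends of an edge at position $j$ agree above $j$ and both have height at least $j$. Hence their heights differ by at most one. Let $\operatorname{ht}(e)$ be the larger of the two. Lifting an edge does not change its height.

**Tubes.** Let $K$ be a finite connected subgraph of $X_{k+1}$, with $|K|$ vertices, and let $0\le u<g_k$. Define $K[u]\subset X_k$ as follows. Replace each vertex of $K$ by its two children with lowest letters $(0,u)$ and $(1,u)$, joined by an edge. Replace each edge of $K$ by its lift with $u_k=u$. The resulting graph is connected.

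Iterating, for $K\subset X_n$ and a word $v=u_{n-1}\cdots u_k$, we obtain the *tube* $K[v]\subset X_k$. **Words are always written from the highest position down.** The tube is connected and consists of $2^{n-k}$ descendants of each vertex of $K$. Different words of the same length give vertex-disjoint tubes.

**Sparse cells.** Call a position $i$ an *onset* if $u_i\notin\{0,u_{i+1}\}$.

**Lemma 3.** *There are $\varepsilon\in(0,1)$ and $C_0$, depending only on $a$, with the following property. For any $k,l\ge0$ and any given $u_{k+l}$, at most $C_02^{l/2}$ words $u_{k+l-1}\cdots u_k$ have at most $2+\varepsilon l$ onsets.*

*Proof.* Call $i$ a change if $u_i\ne u_{i+1}$. If a change is not an onset, then $u_i=0$, so the next change below it is an onset. The words in question therefore have at most $5+2\varepsilon l$ changes.

A word is determined by its changes and the digits at those positions. For $0<z<1$, the number of words is thus at most

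$$\sum_{q\le5+2\varepsilon l}\binom lq a^q\le z^{-5-2\varepsilon l}(1+az)^l.$$

Choose $z$ with $1+az\le2^{1/4}$, and then $\varepsilon$ with $z^{-2\varepsilon}\le2^{1/4}$. ∎

A $k$-cell is *sparse* if, for every $l\ge0$, it has at most $2+\varepsilon l$ onsets in $[k,k+l)$. A child of a sparse cell whose lowest $u$-digit is $0$ is again sparse.

## 3. The construction

Put $\theta=(p-1)/2$ and

$$\kappa_l=\big(2^p\Delta C_0\,2^{-l/2}(1+l)^\theta\big)^{1/p},\qquad C_1=\Big(\sum_{l\ge0}\kappa_l\Big)^p.$$

Fix an integer $L_0\ge4/\varepsilon$ so large that

$$\sum_{l\ge L_0-3}C_02^{-l/2}\le\tfrac12,\qquad 2^{1-L_0}C_1\le\tfrac12.\tag{1}$$

For each $L\ge L_0$ choose an integer $J=J(L)\ge2L+3$ with

$$16^LL^p(2J)^\theta J^{1-p}\le2^{-L}.\tag{2}$$

This is possible because $\theta<p-1$. The *code* of $L$ is the word

$$v(L)=0^L\,1\,0^L\,1\,1^J,$$

where exponents denote repetition. Its length is $T=2L+2+J<2J$.

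**Labels.** All paths are finite and simple. A path in $X_n$ with $m$ vertices meets at most $m^2\Delta^m$ paths with $m$ vertices, itself included. Choose pairwise disjoint sets of integers $I_m\subset[L_0m,\infty)$ with $|I_m|=m^2\Delta^m$. By greedy colouring, give each path $K\subset X_n$ a label $L(K)\in I_{|K|}$ so that

$$\text{distinct paths of }X_n\text{ with a common vertex have distinct labels.}\tag{3}$$

When $K$ is understood, $L$, $J$ and $T$ refer to its label.

**The recursion.** Fix $N$. We define functions $f_k$ on the $k$-cells and spanning subgraphs $G_k\subset X_k$, for $k=N,N-1,\dots,0$. Start with $f_N=0$ and $G_N=X_N$.

A *task at level $n$* is a path $K\subset G_n$ on which $f_n$ is nonconstant. Its target is $t_K=\min_Kf_n$.

Suppose all levels above $k$ have been defined. A $k$-cell $w$ is *active* in either of the following cases.

- It is a *seed*: $w\subset Q_{k+4}$ and $u_{k+3}u_{k+2}u_{k+1}u_k=0011$. In this case put $h_k(w)=1$.
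- It is *activated by a task* $K$ at a level $n>k$. This means that $2L+3\le n-k\le T$ and $w\in K[v]$, where $v$ consists of the first $n-k$ digits of $v(L)$. In this case put
$$h_k(w)=\frac{t_K-f_n(w^{(n)})}{J}.$$

Put $h_k(w)=0$ for all other cells.

This definition is unambiguous. Read the $u$-digits of a cell activated by a task upwards from position $k$. One sees $i\ge2$ ones, then exactly $L$ zeros, then a one. So the cell is not a seed, and it determines $L$ and $n=k+i+2L+1$. By (3), it also determines $K$.

Now define

$$f_k(w)=f_{k+1}(w^{(k+1)})+h_k(w).$$

Obtain $G_k$ from $X_k$ by deleting

- every edge that has a parent edge not in $G_{k+1}$, and
- every edge $e$ with $|\nabla f_k(e)|\ne0$ that has no sparse end.

In particular,

$$\text{every edge of }G_k\text{ on which }f_k\text{ is nonconstant has a sparse end.}\tag{4}$$

All constants below are independent of $N$.

**Lemma 4.**

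*(i) Every active cell is sparse. Read upwards, its $u$-digits begin with at least two ones, followed by at least $L_0$ zeros.*

*(ii) $G_k$ contains every edge at position $k$, and the lift with $u_k=0$ of every edge of $G_{k+1}$.*

*(iii) If $K$ is a task at level $n\ge T$, then $K[v(L)]\subset G_{n-T}$ and $f_{n-T}=t_K$ on $K[v(L)]$.*

*Proof.* (i) The statement about digits is immediate. A seed has one onset, so it is sparse.

Let $K$ be a task at level $n$ with $m$ vertices. By (4) it has a sparse vertex. Any vertex of $K$ differs from that one in at most $m-1$ letters, and each letter affects at most two onsets. So every vertex of $K$ has at most $2m+\varepsilon l$ onsets in $[n,n+l)$. The code has two onsets, and $2m\le\varepsilon L$. Consequently,

$$\text{all vertices of }K[v]\text{ are sparse if }v\text{ is an initial segment of }v(L)\text{ of length}\ge L.\tag{5}$$

This covers every cell activated by $K$.

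(ii) The ends of an edge at position $k$ have the same parent. If $f_k$ differs at the two ends, one of them is active and hence sparse. So the edge is kept.

Let $e$ be the lift with $u_k=0$ of an edge $e'$ of $G_{k+1}$. Its ends are inactive, so $|\nabla f_k(e)|=|\nabla f_{k+1}(e')|$. If this is nonzero, then $e'$ has a sparse end by (4), and hence so does $e$.

(iii) The first $L$ successive tubes are kept by (ii), and the later ones by (5). During the first $2L+2$ steps, the lowest two $u$-digits are never both $1$. So the cells of these tubes are inactive and inherit the values of $f_n$. The last $J$ increments add up to $t_K-f_n(w^{(n)})$. ∎

Next we show that a fixed proportion of words never meets an active cell.

**Lemma 5.** *For each $n\ge0$ there is a set $Y_n$ of words $u_{n-1}\cdots u_0$, independent of $N$, with $|Y_n|\ge\Gamma_n/(2a^3)$ and the following property. If $k<n$ and the digits $u_{n-1}\cdots u_k$ of a $k$-cell form an initial segment of a word in $Y_n$, then that cell is inactive.*

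*Consequently, if $K\subset G_n$ is finite and connected, $f_n=t$ on $K$, and $v\in Y_n$, then $K[v]\subset G_0$ and $f_0=t$ on $K[v]$.*

*Proof.* For $n\le2$ take $Y_n=\{0^n\}$. For $n\ge3$, take the words that begin with $010$ and satisfy this condition: for every $l$ with $L_0-3\le l\le n-3$, the next $l$ digits contain more than $2+\varepsilon l$ onsets. There are at least $2^l$ choices for those $l$ digits. By Lemma 3 and (1), at least half of the words beginning with $010$ qualify.

Suppose a $k$-cell as in the statement were active. Since $u_k=u_{k+1}=1$, we have $k<n-3$. Since $u_{n-3}=0$ and $u_{n-2}=1$, the whole pattern in Lemma 4(i) lies below position $n-2$. Hence $n-k\ge L_0$. Taking $l=n-3-k$ in the definition of $Y_n$ shows that the cell is not sparse. This contradicts Lemma 4(i).

For the last assertion, the function equals $t$ on each successive tube, so none of their edges is deleted. ∎

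**Proposition 6.** *For every $m$ there is $c(m)>0$ such that every path $K\subset G_n$ with at most $m$ vertices has at least $c(m)\Gamma_n$ tubes $K[v]$ contained in $G_0$.*

*Proof.* If $f_n$ is constant on $K$, apply Lemma 5. Otherwise $K$ is a task, and $T$ is bounded in terms of $m$.

If $n\ge T$, apply Lemma 4(iii), and then Lemma 5 to $K[v(L)]$. This gives at least $|Y_{n-T}|\ge\Gamma_n/(2a^{T+3})$ tubes.

If $n<T$, then $\Gamma_n\le a^T$. The single tube $K[0^n]$, which is kept by Lemma 4(ii), suffices. ∎

## 4. The energy estimate

Put

$$\lambda(M)=\frac{2^{-M}}{1+M},\qquad \mu_k=\frac{2^k}{(1+k)^\theta}.$$

For a cell or an edge, $\lambda(\cdot)$ means $\lambda$ of its height. Note that $\lambda(M+1)\le\lambda(M)\le4\lambda(M+1)$, and that

$$\mu_k\le2^{-(n-k)}(1+n-k)^\theta\mu_n\qquad(k\le n).\tag{6}$$

**Proposition 7.** *The sum $\sum_{e\in G_0}\lambda(e)|\nabla f_0(e)|^p$ is bounded independently of $N$.*

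*Proof.* For $0\le k<N$ set

$$D_k=\mu_k\sum_{e\in G_k}\lambda(e)|\nabla f_k(e)|^p,\qquad H_k=\mu_k\sum_{w\in X_k}\lambda(w)|h_k(w)|^p.$$

For $k\ge N$ set $h_k=0$ and $D_k=H_k=0$.

*Step 1: increments control gradients.* Let $e\in G_k$ have position $j$ and $|\nabla f_k(e)|\ne0$. The ancestors of its two ends coincide at levels above $j$, so

$$|\nabla f_k(e)|\le\sum_{n=k}^j|\nabla h_n(e^{(n)})|.$$

By (4), $e$ has a sparse end. Also, $e$ is determined by $e^{(n)}$ and the word $u_{n-1}\cdots u_k$. By Lemma 3, each edge of $X_n$ is therefore the ancestor of at most $2C_02^{(n-k)/2}$ such edges $e$. All of them have the same height as their ancestor. Moreover,

$$\sum_{e'\in X_n}\lambda(e')|\nabla h_n(e')|^p\le2^{p-1}\Delta\, H_n/\mu_n.$$

Minkowski's inequality and (6) now give

$$D_k^{1/p}\le\sum_{n\ge k}\kappa_{n-k}H_n^{1/p}.$$

By Young's convolution inequality,

$$\sum_{n\ge k}D_n\le C_1\sum_{n\ge k}H_n.\tag{7}$$

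*Step 2: earlier gradients control increments.* There are at most $a^4$ seeds at level $k$, all of height at least $k$. Their total contribution to $\sum_kH_k$ is at most

$$C_2:=a^4\sum_{k\ge0}(1+k)^{-1-\theta}<\infty.$$

Let $K$ be a task at level $n$, and let $w$ be a $k$-cell that it activates. If $w^{(n)}\ne Q_n$, then $w$ and $w^{(n)}$ have the same height. If $w^{(n)}=Q_n$, then $\operatorname{ht}(w)\ge n-L$, because $u_{n-L-1}=1$. Since $|K|\le L$, in both cases

$$\operatorname{ht}(w)\ge\operatorname{ht}(e)-2L\qquad\text{for every edge }e\text{ of }K.$$

Hölder's inequality along $K$ therefore gives

$$\lambda(w)|h_k(w)|^p\le16^LL^{p-1}J^{-p}\sum_{e\in K}\lambda(e)|\nabla f_n(e)|^p.$$

The task activates cells on at most $J$ levels. On level $k$ it activates at most $L2^{n-k}$ cells, and $2^{n-k}\mu_k\le(2J)^\theta\mu_n$ by (6). By (2), its total contribution to $\sum_kH_k$ is at most

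$$2^{-L}\mu_n\sum_{e\in K}\lambda(e)|\nabla f_n(e)|^p.$$

By (3), an edge of $G_n$ lies in at most one task with any given label. A task activates cells only at levels strictly below its own. Summing over tasks gives

$$\sum_{n\ge k}H_n\le C_2+2^{1-L_0}\sum_{n>k}D_n.\tag{8}$$

*Step 3: conclusion.* Let $S_k=\sum_{n\ge k}D_n$. By (1), (7) and (8),

$$S_k\le C_1C_2+\tfrac12S_{k+1}.$$

Since $S_N=0$, downward induction shows that every $S_k$ is finite and at most $2C_1C_2$. In particular $D_0\le2C_1C_2$. ∎

## 5. Proof of Theorem 1

For each $N$ we have a graph $G_0$ and a function $\max(0,\min(1,f_0))$. By a diagonal argument, choose a sequence $N\to\infty$ along which these functions converge pointwise, and each edge of $X_0$ is eventually present or eventually absent.

Let $f$ and $G$ be the limits. Then $0\le f\le1$, and $G$ is a spanning subgraph of $X_0$. All distances and energies now refer to $G$. We use four properties.

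**(P1)** *$G$ contains every edge of $X_0$ whose $u$-digits below its position are all zero.*

This follows from Lemma 4(ii).

**(P2)** *Let $K\subset X_n$ be a path with at most $m$ vertices, each of whose edges is an ancestor of an edge of $G$. Then $G$ contains at least $c(m)\Gamma_n$ tubes $K[v]$.*

Indeed, for large $N$ in the sequence we have $K\subset G_n$, and $G_0$ agrees with $G$ on the union of the cells of $K$. Proposition 6 then applies.

**(P3)** *$\liminf_{M\to\infty}2^{-M}\mathcal E(f;Q_M)=0$.*

Truncation does not increase gradients, and edges inside $Q_M$ have height at most $M$. By Proposition 7 and Fatou's lemma,

$$\sum_M\frac{2^{-M}\mathcal E(f;Q_M)}{1+M}\le2\sum_{e\in G}\lambda(e)|\nabla f(e)|^p<\infty.$$

The claim follows because $\sum_M(1+M)^{-1}=\infty$.

**(P4)** *Let $\sigma\in\{0,1\}$ and $v\in Y_n$. Then $f=\sigma$ at every vertex of $Q_{n+4}$ with $u_{n+3}\cdots u_0=00\sigma\sigma v$. Moreover, $G$ contains the tube $Z_v^\sigma=Q_{n+4}[00\sigma\sigma v]$.*

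Take $N\ge n+4$. The ancestors of such a vertex are inactive above level $n$ by Lemma 4(i), and below level $n$ by Lemma 5. Its ancestor at level $n$ is a seed if $\sigma=1$, and is inactive if $\sigma=0$. This gives the value of $f$. It also shows that $f_k$ is constant on each successive tube, so no edge of these tubes is deleted.

### Cells and lifted tree functions

*Each $n$-cell spans a connected subgraph of $G$ of diameter at most $2^n-1$.* This is trivial for $n=0$. In each child of an $(n+1)$-cell, choose the vertex in which position $n$ is open and $u_0=\dots=u_{n-1}=0$. By (P1) these vertices form a clique, which gives the induction step. In particular, $G$ is connected.

Define functions $\psi_n:X_0\to[0,2^n-1]$, depending only on the $s$-digits, by $\psi_0=0$ and

$$\psi_{n+1}=\begin{cases}\psi_n,&s_n=0,\\ 2^{n+1}-1-\psi_n,&s_n=1,\\ 2^n,&s_n\ge2.\end{cases}$$

Let $n\ge1$, and let $e$ be an edge at position $j$.

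- If $j>n$, then $\psi_n=0$ at both ends.
- If $j=n$, then $\psi_n=2^n-1$ at both ends.
- If $j<n$, then $|\nabla\psi_n(e)|\le1$. This gradient vanishes unless some end has $s_0,\dots,s_{n-1}\in\{0,1\}$.

The first two statements are immediate. For the third, at an end of $e$ the function $\psi_{j+1}$ equals $2^j-1$ if $s_j=0$, and $2^j$ otherwise. Each later digit $s_i$ preserves the absolute difference if $s_i\le1$, and makes it zero otherwise.

Put $\varphi_0=\psi_n/(2^n-1)$ and $\varphi_1=1-\varphi_0$. We claim that

$$\text{each component in }G\text{ of }\{\varphi_0>0\}\text{ or of }\{\varphi_1>0\}\text{ meets at most }a\text{ cells of level }n.\tag{9}$$

A component of $\{\varphi_0>0\}$ has no edge at a position above $n$, so it lies in one $(n+1)$-cell. A component of $\{\varphi_1>0\}$ has no edge at position $n$. An $n$-cell has at most one other open position, and changing the letter there leaves that position open. So the $n$-cells met by the component differ only at that position. This proves (9).

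It follows that each such component has diameter at most $a2^n$ in $G$.

### Proof of (a)

If $2^n\le r$, then $B(x,r)$ contains the $n$-cell of $x$. This gives the lower bound.

For the upper bound, choose the least $n$ with $2^n-1>2r$. One of $\varphi_0(x),\varphi_1(x)$ is at least $1/2$, and that function is positive throughout $B(x,r)$. Now apply (9).

### Proof of (b)

If $\rho<2a$, use the indicator function of $B(x,r)$. Otherwise choose $n\ge1$ with $a2^n\le\rho<a2^{n+1}$.

Let $U_i$ be the union of the components of $\{\varphi_i>0\}$ that meet $B(x,r)$, and put

$$\varphi=\varphi_0\mathbf 1_{U_0}+\varphi_1\mathbf 1_{U_1}.$$

Then $\varphi=1$ on $B(x,r)$ and $\varphi=0$ outside $B(x,r+\rho)$. Also $|\nabla\varphi|\le2|\nabla\psi_n|/(2^n-1)$.

By (a), at most $C(r/2^n)^\alpha$ cells of level $n$ meet $B(x,r+\rho+1)$. Each has $2^n\Gamma_n$ vertices with $s_0,\dots,s_{n-1}\in\{0,1\}$. Hence

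$$\mathcal E(\varphi)\le C(r/2^n)^\alpha\,2^{n(1+\gamma-p)}=Cr^\alpha2^{-n\beta}\le C'r^\alpha\rho^{-\beta}.$$

### Proof of (c)

Choose $n$ with $2^n\le r<2^{n+1}$. The $n$-cells visited by $P$ lie in its $r$-neighbourhood. By (a), their number is at most some $m_A$ independent of $r$ and $P$.

The image of $P$ in $X_n$ contains a path $K$ from the cell of $x$ to the cell of $y$. By (P2), $G$ contains at least $c(m_A)\Gamma_n\ge c_Ar^\gamma$ disjoint tubes over $K$. Each tube is connected, has at most $m_Ar$ vertices, and meets the cells of both $x$ and $y$. These two cells lie in $B(x,r)$ and $B(y,r)$ respectively. Choose one connecting path in each tube.

### Proof of (d)

Every edge leaving $Q_M$ has position $M$, and so $\psi_M=2^M-1$ at its ends. Since $\psi_M$ is $1$-Lipschitz and $\psi_M(o)=0$, vertices outside $Q_M$ are at distance at least $2^M$ from $o$. Together with the diameter bound, this gives

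$$Q_M=B(o,2^M-1).$$

For $M\ge4$, (P4) shows that $f$ takes each of the values $0$ and $1$ on at least a proportion $1/(2a^7)$ of $Q_M$. Thus

$$\inf_{t\in\mathbb R}\sum_{Q_M}|f-t|^p\ge c\,2^{\alpha M}.\tag{10}$$

Suppose $(\mathrm{PI}_{\alpha-1})$ held with dilation constant $\Lambda\le2^l$. Applying it to $Q_{M-l}$ and using (10) would give $\mathcal E(f;Q_M)\ge c'2^M$ for all large $M$. This contradicts (P3).

### Proof of (e)

Let $M=n+4$ and $r=2^{n+2}$. Let $F$ be the function that is $p$-harmonic on $B(o,2r)$ and equals $f$ elsewhere. Then $0\le F\le1$. All edges meeting $B(o,2r)$ lie in $Q_M$, so energy minimization gives

$$\mathcal E(F;Q_M)\le\mathcal E(f;Q_M).$$

Fix $\sigma\in\{0,1\}$. The tubes $Z_v^\sigma$ with $v\in Y_n$ are disjoint. On one of them, $F$ therefore has energy at most $C2^{-\gamma M}\mathcal E(f;Q_M)$.

That tube is connected and has $2^M$ vertices. Its vertex $z_\sigma$ with all $s$-digits zero lies in $Q_{n+2}\subset B(o,r)$. The tube also contains a vertex with $\psi_M=2^M-1>2r$. This vertex lies outside $B(o,2r)$, so there $F=f=\sigma$.

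By Hölder's inequality and $\gamma-p+1=\alpha-\beta\ge1$,

$$|F(z_\sigma)-\sigma|^p\le C2^{M(p-1-\gamma)}\mathcal E(f;Q_M)\le C2^{-M}\mathcal E(f;Q_M).$$

Along the sequence given by (P3), we obtain $\min_{B(o,r)}F\to0$ and $\max_{B(o,r)}F\to1$. Hence EHI fails. This completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

**Part 1.** Combine Theorem A and Theorem 1.

**Part 2.** The question in [EB] concerns local $p$-energies on a doubling metric measure space $(X,d,\mu)$. Its capacity hypotheses, imposed at all scales $r>0$, are as follows.

- There is a continuous cutoff function for $B(x,r)\subset B(x,2r)$ with energy at most $C\mu(B(x,r))r^{-\beta}$.
- If $r=d(x,y)$ and $A\ge3$, every function equal to $1$ on $B(x,r/A)$ and to $0$ on $B(y,r/A)$ has energy at least $c_A\mu(B(x,r))r^{-\beta}$.

Take $G$ from Theorem 1 with $\beta=p$ and $\alpha=p+1$. Replace each edge by a unit interval. Equip the resulting geodesic space with length measure $\mu$ and the energy $\int|\varphi'|^p\,d\mu$ on $W^{1,p}$.

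Then $\mu(B(x,r))\asymp\max(r,r^\alpha)$, so $\mu$ is doubling. Lipschitz cutoff functions give the first hypothesis.

For the second, suppose first that $r\le10A$. A geodesic from $x$ to $y$ already carries energy at least $r^{1-p}\ge c_A\mu(B(x,r))r^{-p}$. If $r>10A$, apply Theorem 1(c) to the graph balls of radius $r/(2A)$ about vertices nearest to $x$ and $y$.

Finally, extend $f$ linearly along edges. This preserves its energy, and (10) remains valid with the sum replaced by an integral. Multiplying by a Lipschitz cutoff that equals $1$ on the balls concerned puts the function in $W^{1,p}$. By (P3), the Poincaré inequality fails for every dilation constant.

**Part 3.** Take $p=\beta=2$ and $\alpha=3$ in Theorem 1. For bounded $R$, the estimate follows from connectedness and bounded degree.

Let $R$ be large. The points $x$ and $y$ are joined inside $B(z,R/2)$ by a path of length at most $R$. Theorem 1(c), applied to this path with $r=\eta R$, gives the lower bound. Theorem 1(b), with $r=\eta R$ and $\rho=\min(\eta,\tfrac16-\eta)R$, gives the upper bound. EHI fails by Theorem 1(e). ∎
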